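\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Invariant distances on the symmetrized three-disc]
{A short proof that the Carath\'eodory and Kobayashi distances
differ on the symmetrized three-disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} A short, computer-free proof is given of the
theorem of Nikolov, Pflug, Thomas and Zwonek that the
Carath\'eodory and Kobayashi distances of the symmetrized
three-disc are different. It also yields the exact value of the
Carath\'eodory metric at the origin in the second coordinate
direction.
\end{abstract}

\maketitle

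\section{Introduction}

By Lempert's theorem \cite{Lem}, the Carath\'eodory distance $c_D$
and the Kobayashi distance $k_D$ agree on every convex domain $D$.
They also agree on the symmetrized bidisc $\G_2$, although it is
not biholomorphic to a convex domain (see \cite{AY}, \cite{Cos}).

The symmetrized polydiscs $\G_n$, $n\ge3$, behave differently.
Their Lempert functions violate the triangle inequality (see
\cite{NPZ}). Moreover, Nikolov, Pflug, Thomas and Zwonek
\cite[Proposition 5]{NPTZ} proved that
$k_{\G_3}(0,\cdot)\ne c_{\G_3}(0,\cdot)$. They derived this from
the stronger statement
\begin{equation}
\hat\gamma^{(2)}_{\G_3}(0;e_2)>\gamma_{\G_3}(0;e_2),\tag{$\ast$}
\end{equation}
where $\gamma$ is the Carath\'eodory--Reiffen metric and
$\hat\gamma^{(2)}$ is the convexified Reiffen metric of second
order.

Their proof separates the two sides of $(\ast)$ numerically. A
minimax computation bounds the right side from above by
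$0.8208\ldots$. The left side is bounded from below by
$\sqrt{0.675}=0.8215\ldots$ by means of a polynomial whose modulus
is controlled by a Lipschitz estimate and a computer check on a
grid of more than $2\cdot10^{10}$ points. The later account
\cite{Nik} also relies on a computer. Thomas, Trao and Zwonek
\cite{TTZ} separate the Carath\'eodory and Azukawa metrics of
$\G_n$ for all $n\ge3$, but for $n=3$ they quote $(\ast)$. We know
of no other proof of $(\ast)$.

In this note we prove $(\ast)$ without estimating either side
numerically. Completing one square in the discriminant of a cubic,
we find the points where the polynomial
$P=(1+\sqrt{13})z_2-z_1^2$ has maximal modulus, and see that
$z_1^2/P$ is purely imaginary there. This one fact settles both
sides. It shows that the norm of $P$ cannot be lowered by adding a
multiple of $z_1^2$, so $P$ is extremal for $\gamma$. It also shows
that $z_1^4/P^2$ is negative at those points, so the norm of $P^2$
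is lowered by adding $\eps z_1^4$.

This proof occupies Section 4 and uses only Section 2. The other
two sections are independent complements. In Section 3 the same
perturbation gives a short proof of another result of \cite{NPTZ},
namely $\gamma_{\G_n}(0;e_k)>k/n$ when $k\nmid n$. In Section 5 we
recover the constant $\sqrt{0.675}$ by hand.

Several ingredients come from \cite{NPTZ}: the reduction to weighted
homogeneous polynomials, the polynomial $P$ (up to a factor), the
test points with a double root, and the use of a combination of
$z_2^2$, $z_1^2z_2$ and $z_1^4$ as a competitor. Lemma 1 below is
one half of Kolmogorov's criterion for best approximation
\cite{Kol}; a perturbation of this kind is applied to a different
estimate in \cite[Proposition 4]{NPTZ}. The discriminant formula
(2) is the classical one behind the equation of the deltoid (cf.
\cite{BOZ}).

\section{Background}

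Write $\D$ for the unit disc, $\T$ for its boundary and
$e_1,\dots,e_n$ for the standard basis of $\C^n$. The symmetrized
polydisc is $\G_n=\sigma_n(\D^n)$, where the components of
$\sigma_n:\C^n\to\C^n$ are the elementary symmetric polynomials of
degrees $1,\dots,n$.

For a domain $D\subset\C^n$, a point $z\in D$ and $X\in\C^n$, put
\begin{align*}
\gamma_D(z;X)&=\sup\{|f'(z)X|:f(z)=0\},\\
\gamma^{(2)}_D(z;X)&=\sup\{|\tfrac12f''(z)(X,X)|^{1/2}:
f(z)=0,\ f'(z)=0\},\\
\kappa_D(z;X)&=\inf\{\alpha\ge0:\varphi(0)=z,\
\alpha\varphi'(0)=X\},
\end{align*}
where $f$ runs over $\mathcal O(D,\D)$ and $\varphi$ over
$\mathcal O(\D,D)$. Let $\hat\gamma^{(2)}_D(z;\cdot)$ and
$\hat\kappa_D(z;\cdot)$ be the largest seminorms below
$\gamma^{(2)}_D(z;\cdot)$ and $\kappa_D(z;\cdot)$, respectively.
Cauchy's inequality for $f\circ\varphi$ gives
$\gamma_D^{(2)}\le\kappa_D$, hence
$\hat\gamma_D^{(2)}\le\hat\kappa_D$.

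To pass from metrics to distances we use, as in \cite{NPTZ}, the
formulas
\begin{equation}
\begin{aligned}
\gamma_D(z;X)&=\lim_{\lambda\to0}
\frac{c_D(z,z+\lambda X)}{|\lambda|},\\
\hat\kappa_D(z;X)&=\lim_{\lambda\to0}
\frac{k_D(z,z+\lambda X)}{|\lambda|}.
\end{aligned}\tag{1}
\end{equation}
The first holds for every domain (see \cite{JP}) and the second for
every taut domain (see \cite{Kob}). Both apply to $\G_n$, which is
bounded and hyperconvex (see \cite{EZ}), hence taut.

Let $K_n=\sigma_n(\T^n)$. For a polynomial $F$ on $\C^n$ set
$$\|F\|=\max_{K_n}|F|,\qquad E(F)=\{z\in K_n:|F(z)|=\|F\|\}.$$
If $F$ is not constant, then $F/\|F\|\in\mathcal O(\G_n,\D)$ by the
maximum principle for $F\circ\sigma_n$.

\begin{lemma} If $F,G$ are polynomials with
$\re(G\overline F)<0$ on $E(F)$, then $\|F+\eps G\|<\|F\|$ for all
small $\eps>0$.
\end{lemma}

\begin{proof} By compactness, there is $\delta>0$ such that the set
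$U=\{z\in K_n:\re(G\overline F)(z)<-\delta\}$ contains $E(F)$. On
$U$ we have
$$|F+\eps G|^2\le\|F\|^2-2\eps\delta+\eps^2\|G\|^2.$$
On the compact set $K_n\setminus U$, the function $|F|$ is bounded
by a constant smaller than $\|F\|$. These two bounds give the claim.
\end{proof}

\section{The inequality $\gamma_{\G_n}(0;e_k)>k/n$ for $k\nmid n$}

We first illustrate Lemma 1 on \cite[Proposition 2]{NPTZ}.

\begin{proposition} If $1<k<n$ and $k\nmid n$, then
$\gamma_{\G_n}(0;e_k)>k/n$.
\end{proposition}

\begin{proof} Regard the power sums $s_j=t_1^j+\dots+t_n^j$ as
polynomials in $z=\sigma_n(t)$, and let
$R=\sum_{j=1}^{k-1}s_js_{k-j}$. Then $R=O(|z|^2)$, and Newton's
identities give $s_k=(-1)^{k-1}kz_k+O(|z|^2)$.

We have $\|s_k\|=n$, and $E(s_k)$ is given by $t_1^k=\dots=t_n^k$.
We claim that $R\overline{s_k}>0$ there. A common rotation of the
$t_l$ does not change $R\overline{s_k}$, so we may assume that
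$t_l^k=1$ for all $l$. Then $s_{k-j}=\overline{s_j}$ and
$R\overline{s_k}=n\sum_{j=1}^{k-1}|s_j|^2$. This sum is not zero,
since $k\nmid n$ and
$$n+s_1+\dots+s_{k-1}=k\cdot\#\{l:t_l=1\}.$$
By Lemma 1, $\gamma_{\G_n}(0;e_k)\ge k/\|s_k-\eps R\|>k/n$ for small
$\eps>0$.
\end{proof}

\noindent{\bf Remark.} The distance $p_{\G_n}$ studied in \cite{NPZ}
satisfies $p_{\G_n}(0,\lambda e_k)/|\lambda|\to k/n$ as
$\lambda\to0$. Taking $k=n-1$, one concludes as in \cite{NPTZ} that
$c_{\G_n}(0,\cdot)\ne p_{\G_n}(0,\cdot)$ for $n\ge3$.

\section{The inequality
$\hat\gamma^{(2)}_{\G_3}(0;e_2)>\gamma_{\G_3}(0;e_2)$}

We come to the main result.

\begin{proposition} We have
$$\hat\kappa_{\G_3}(0;e_2)\ge\hat\gamma^{(2)}_{\G_3}(0;e_2)>
\gamma_{\G_3}(0;e_2)=\frac{1+\sqrt{13}}{\sqrt{14\sqrt{13}-19}}.$$
Consequently, $k_{\G_3}(0,\lambda e_2)>c_{\G_3}(0,\lambda e_2)$ for
all small $\lambda\ne0$.
\end{proposition}

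Put $b=1+\sqrt{13}$, so that $b^2=2b+12$, and let
$$P(z)=bz_2-z_1^2,\qquad M=\sqrt{14b-33}.$$
Both the equality and the strict inequality will be read off from
the next lemma.

\begin{lemma} $\|P\|=M$, and $z_1^2/P$ is purely imaginary and
non-zero at every point of $E(P)$.
\end{lemma}

\begin{proof}[Proof of Lemma 4] Let $z=\sigma_3(t)$ with
$t\in\T^3$. Then $|z_3|=1$, $z_2=\overline z_1z_3$ and
$z_1=\overline z_2z_3$. Set
$$r=|z_1|^2=|z_2|^2,\qquad x=\re(z_1^2\overline z_2),\qquad
\Delta=\prod_{j<l}|t_j-t_l|^2.$$
Since $(t_j-t_l)^2=-t_jt_l|t_j-t_l|^2$, the formula for the
discriminant of a cubic reads
$$-z_3^2\Delta=z_1^2z_2^2+18z_1z_2z_3-27z_3^2-4z_1^3z_3-4z_2^3.$$
Dividing by $-z_3^2$, we obtain
\begin{equation}
\Delta=27-18r-r^2+8x.\tag{2}
\end{equation}
Use (2) to eliminate $x$ from $|P|^2=b^2r-2bx+r^2$, and complete
the square:
\begin{align*}
4|P|^2&=27b+(4b^2-18b)r-(b-4)r^2-b\Delta\\
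&=4M^2-(b-4)\bigl(r-(b-3)\bigr)^2-b\Delta.
\end{align*}
Here $b^2=2b+12$ has been used in the forms
$4b^2-18b=2(b-4)(b-3)$ and $(b-4)(b-3)^2=29b-132$.

As $4<b<5$, it follows that $|P|\le M$, with equality exactly when
$\Delta=0$ and $r=b-3$. Equality does occur: for $t=(1,1,\zeta)$,
$\zeta\in\T$, we have $\Delta=0$, while $r=|2+\zeta|^2$ takes every
value in $[1,9]$. Thus $\|P\|=M$.

On $E(P)$ we have $r^2=21-4b$, and (2) gives $8x=14b-60$. Hence
$8bx=168-32b=8r^2$, that is,
$$\re(z_1^2\overline P)=bx-r^2=0.$$
Finally, $z_1\ne0$ on $E(P)$ because $r>0$.
\end{proof}

\begin{proof}[Proof of Proposition 3] Let
$f\in\mathcal O(\G_3,\D)$. For $z\in K_3$, the function
$\lambda\mapsto f(\lambda z_1,\lambda^2z_2,\lambda^3z_3)$ maps $\D$
to $\D$. Its Taylor coefficient at $\lambda^2$ is a fixed linear
combination of $z_2$ and $z_1^2$. We write it as $AP(z)+Bz_1^2$,
where $Ab=f'(0)e_2$. By Cauchy's inequality, $|AP+Bz_1^2|\le1$ on
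$K_3$.

Take $z\in E(P)$. Then also $\overline z\in E(P)$, and by Lemma 4
the values of $z_1^2/P$ at these two points are $\pm i\tau$ with
$\tau$ real. So $M|A\pm i\tau B|\le1$ for both signs, whence
$|A|\le1/M$. Equality holds for $f=P/M$. Therefore
$$\gamma_{\G_3}(0;e_2)=b/M.$$

Lemma 4 also gives $z_1^4/P^2<0$ on $E(P^2)=E(P)$. By Lemma 1,
there is $\eps>0$ such that $Q=P^2+\eps z_1^4$ satisfies
$\|Q\|<M^2$. Since $Q=b^2z_2^2+O(|z|^3)$, the function $Q/\|Q\|$
shows that
$$\gamma^{(2)}_{\G_3}(0;X)\ge\frac{b|X_2|}{\sqrt{\|Q\|}},\qquad
X\in\C^3.$$
The right side is a seminorm in $X$, so it is a lower bound for
$\hat\gamma^{(2)}_{\G_3}(0;X)$ as well. Thus
$$\hat\gamma^{(2)}_{\G_3}(0;e_2)\ge\frac b{\sqrt{\|Q\|}}>\frac bM
=\gamma_{\G_3}(0;e_2).$$
The remaining assertions follow from
$\hat\gamma^{(2)}_{\G_3}\le\hat\kappa_{\G_3}$ and (1).
\end{proof}

\noindent{\bf Remark.} One has $b^2/M^2=8/(13\sqrt{13}-35)$, so
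$b/M$ is the upper bound of \cite[Lemma 6]{NPTZ}. Its sharpness is
noted there on the basis of a computer calculation of critical
points.

\section{An explicit lower bound for
$\hat\gamma^{(2)}_{\G_3}(0;e_2)$}

Proposition 3 needs no information on the size of the gap. For
completeness, we show that (2) also gives the constant of
\cite[Lemma 7]{NPTZ}, by means of a slightly different polynomial.

\begin{proposition}
$\hat\gamma^{(2)}_{\G_3}(0;e_2)\ge\sqrt{81/120}=\sqrt{0.675}$.
\end{proposition}

\begin{proof} Let $F=81z_2^2-35z_1^2z_2+4z_1^4$. By the seminorm
argument above, it suffices to show that $\|F\|\le120$. On $K_3$ we
have $\re(z_1^4\overline z_2^{\,2})=2x^2-r^3$. Hence $|F|^2$ is a
polynomial in $r$ and $x$, equal to $1296x^2$ plus terms of degree
at most one in $x$. In particular, it is convex in $x$.

Now $0\le r\le9$ and $|x|\le r^{3/2}$, and $8x\ge r^2+18r-27$ by
(2). The points $\sigma_3(1,\zeta,\overline\zeta)=(s,s,1)$, where
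$\zeta\in\T$ and $s=1+2\re\zeta\in[-1,3]$, realize $x=r^{3/2}$ for
every $r$, and $x=-r^{3/2}$ for $r\le1$. The points
$\sigma_3(1,1,\zeta)$ realize $8x=r^2+18r-27$ for $r\ge1$. By
convexity, only these two families need to be checked.

On the first family, $F=s^2(81-35s+4s^2)\ge0$ and
$$120-F=(1+s)\bigl(3(s-2)^2+4(3-s)^3\bigr)\ge0.$$
On the second, $F=5+32\zeta+105\zeta^2-38\zeta^3+4\zeta^4$ and,
with $u=\re\zeta$,
$$120^2-|F|^2=4(1+u)(71+147u+204u^2-80u^3).$$
The last factor is at least $71+147u+124u^2$, which is positive
since $147^2<4\cdot71\cdot124$.
\end{proof}

\end{document}
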